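# Equivalence of replica and cavity methods to all orders in 1/N for spectra of sparse random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the average resolvent of the Erdős–Rényi graph with $N$ vertices and fixed mean degree has an asymptotic expansion to all orders in $1/N$, at every non-real energy. Each coefficient is an explicit sum of diagrams, and the replica and cavity methods give the same value to every diagram. We sum the first correction in closed form, using Fredholm determinants of Bessel kernels. This form remains exact where the cavity series diverges. The expansion also holds for sparse covariance matrices.

## I. Introduction

Sparse random matrices describe systems in which each element interacts with only a few others. Their spectra are much less explicit than those of the classical ensembles, and most calculations rely on one of two methods.

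The replica method was brought to random matrices by Edwards and Jones [1]. For the Erdős–Rényi graph, Rodgers and Bray [2] reduced it to an integral equation with a Bessel kernel. The same equation follows from supersymmetry [3], and Kühn [4] solved the replica equations using superpositions of Gaussians.

The cavity method replaces the graph by a random tree [5]. Slanina [6] showed that this reproduces the Rodgers–Bray equation, so that the two methods are equivalent at $N=\infty$. At this order the theory is well developed. The limit is established rigorously [7,8], and the equivalence extends to general degree distributions (see the reviews [9,10]).

Much less is known at finite $N$, where the graph has cycles. Their effect is visible in the data of [6] as an asymmetry of the spectrum. Ferrari *et al.* [11] derived the $1/N$ correction for Ising models on Erdős–Rényi graphs by both methods, as a sum over open and closed chains. Metz, Parisi and Leuzzi [12] computed the $1/N$ correction to the spectrum of regular graphs, where the cavity field does not fluctuate and the divergent sum over cycles can be treated as a geometric series. Diagrams with more loops are organized by the $M$-layer construction [13]. These calculations are formal. To our knowledge, no correction term has been established for the Erdős–Rényi resolvent at fixed mean degree.

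A tool for proving such expansions is the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [14,15]. It was developed for random permutations and the classical ensembles, whose limiting spectra are bounded. The limiting Erdős–Rényi spectrum is unbounded.

In this paper we adapt that method and prove the expansion to all orders, for every mean degree (Theorem 1). We identify every coefficient with both the cavity and the replica diagrams (Theorem 2). Finally, we sum the first correction and prove that the fluctuation operators around the replica saddle point are invertible at every non-real energy (Theorem 3).

## II. Polynomial method

Let $A$ be the adjacency matrix of the graph on $N\ge\mu$ vertices whose edges are present independently with probability $\mu/N$. The number $\mu>0$ is fixed, and $C,c$ denote positive constants depending only on $\mu$. We write

$$D_N(f)=\frac1N\langle\operatorname{Tr}f(A)\rangle,\qquad \|f\|=\sup_{N\ge\mu}D_N(|f|).$$

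We write the energy as $z=iw$, with $\eta=\operatorname{Re}w>0$, so that $z-A=i(w+iA)$. The lower half-plane follows by complex conjugation.

Graphs named $H$ or $\Gamma$ are simple and connected, with $v$ vertices, $m\ge1$ edges and $g=m-v+1$ independent cycles. Sums over them run over isomorphism classes.

Let $t_H(\lambda^j)$ be the number of closed walks of length $j$ that use every edge of $H$, and extend $t_H$ linearly to polynomials. Sorting closed walks by the subgraph they cover gives $D_N(f)=Q_f(1/N)$, where

$$Q_f(\varepsilon)=f(0)+\sum_H\frac{\mu^m\,t_H(f)}{|\mathrm{Aut}\,H|}\,\varepsilon^g\,\Pi_v(\varepsilon),\qquad \Pi_v(\varepsilon)=\prod_{j=0}^{v-1}(1-j\varepsilon).\tag{1}$$

If $f$ has degree at most $q$, only $m\le q$ contributes, so $Q_f$ also has degree at most $q$. We define

$$Q_f(\varepsilon)=\sum_k\nu_k(f)\,\varepsilon^k,\qquad R_{N,k}(f)=D_N(f)-\sum_{j<k}\nu_j(f)N^{-j}.$$

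We first need a moment bound that is uniform in $N$. A graph $H$ carries at most $\operatorname{Tr}A_H^{2j}\le(\operatorname{Tr}A_H^2)^j=(2m)^j$ closed walks of length $2j$. Every $H$ arises by labelling the vertices of a plane tree with $m$ edges: take a spanning tree and attach each remaining edge as a leaf. The complete graph therefore has at most $4^mN^{m+1}$ connected subgraphs with $m$ edges. With $B=128\max(1,\mu)^2$ we get

$$D_N(\lambda^{2j})\le\sum_{m=1}^{2j}(4\mu)^m(2m)^j\le(Bj)^j,\qquad\text{hence}\qquad\|\lambda^j\|\le(Bj)^{j/2}.\tag{2}$$

The next step is the interpolation argument of [14]. It uses Markov's inequality: a polynomial of degree at most $q$ satisfies $\max|Q'|\le(2q^2/\delta)\max|Q|$ on $[0,\delta]$.

Take $\delta=1/(4q^2\lceil\mu\rceil)$ and let $S=\max_{[0,\delta]}|Q_f|$. Every point of $[0,\delta]$ lies within $\delta^2$ of some $1/N\le\delta$, where $|Q_f|\le\|f\|$. Thus $S\le\|f\|+2q^2\delta S$, and $S\le2\|f\|$. Repeated use of Markov's inequality and Taylor's theorem give, with $\beta=8\lceil\mu\rceil$,

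$$|\nu_k(f)|\le2(\beta q^4)^k\|f\|,\qquad |R_{N,k}(f)|\le2(\beta q^4/N)^k\|f\|.\tag{3}$$

The second bound is obtained in this way for $1/N\le\delta$. For $1/N>\delta$ it follows from the first, because $y=\beta q^4/N\ge2$ and $1+2\sum_{j<k}y^j\le2y^k$.

We now pass to the plane waves $f_s(\lambda)=e^{-is\lambda}$, with $s$ real. Put $s_0=1/(2e\sqrt B)$. By (2), the $j$th Taylor term of $f_s$ has norm at most $\big(|s|/(2s_0\sqrt j)\big)^j$. There are two cases.

- If $|s|\le s_0$, this norm is at most $2^{-j}|s|/s_0$ for all $j\ge1$.
- If $|s|>s_0$, it is at most $2^{-j}$ for $j\ge q=\lceil s^2/s_0^2\rceil$. Since $\|f_s\|=1$, the Taylor polynomial of degree $q-1$ then has norm at most 2.

Define $\nu_k(f_s)$ by summing over the Taylor series. Apply (3) to each small term and, in the second case, to the Taylor polynomial as a whole. Since $\sum_j j^{4k}2^{-j}\le(Ck)^{4k}$, we obtain for $k\ge1$

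$$|\nu_k(f_s)|+N^k|R_{N,k}(f_s)|\le C^k\min(1,|s|)\,(k+s^2)^{4k}.\tag{4}$$

We also have $|\nu_0(f_s)-1|\le\min(2,\sqrt\mu\,|s|)$, because the same holds for every $D_N(f_s)$. Integrating over $s$ defines $\nu_j$ on superpositions of plane waves and proves the following.

**Theorem 1.** *Let $f(\lambda)=f(0)+\int(e^{-is\lambda}-1)\,\psi(ds)$ for a complex measure $\psi$, possibly of infinite mass near $0$. For all $k\ge1$ and $N\ge\mu$,*

$$\Big|D_N(f)-\sum_{j<k}\frac{\nu_j(f)}{N^j}\Big|\le\Big(\frac CN\Big)^k\int\min(1,|s|)\,(k+s^2)^{4k}\,|\psi|(ds),\tag{5}$$

*whenever the integral is finite.*

This covers all Schwartz functions, so the $\nu_j$ are tempered distributions. The first of them, $\nu_0$, is the limiting density of states.

For the resolvent $f=(w+i\lambda)^{-1}$, take $\psi=e^{-ws}ds$ on $s>0$. If $\eta\le1$, the right side of (5) is at most $\eta^{-1}\big(Ck/(\eta N^{1/8})\big)^{8k}$. The expansion is therefore uniform down to $\eta\gg N^{-1/8}$. Truncating it at $k\approx c\eta N^{1/8}$ leaves an error of at most $C\eta^{-1}\exp(-c\eta N^{1/8})$.

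For the logarithm, take $\psi=-e^{-ws}ds/s$. Then

$$\langle\log\det(w+iA)\rangle\sim\sum_{k\ge0}N^{1-k}F_k(w),\qquad F_k(w)=-\int_0^\infty e^{-ws}\,\nu_k(f_s)\,\frac{ds}s\quad(k\ge1).\tag{6}$$

Here and below, $\log\det$ means the trace of the principal logarithm. By (4), each $F_k$ is analytic in the whole half-plane $\eta>0$. The coefficients of the resolvent are the derivatives $F_k'(w)$.

## III. Loop expansion

We recall the leading order. The adjacency operator of the Galton–Watson tree with Poisson($\mu$) offspring is almost surely essentially self-adjoint [16]. The root element $X$ of $(w+iA)^{-1}$ is therefore the limit of the same quantity for truncated trees.

The variable $Y=1/X$ equals $w$ plus a sum of Poisson($\mu$) independent copies of $X$. In particular, $\operatorname{Re}Y\ge\eta$. The functions $\rho(\omega)=\langle e^{-\omega Y}\rangle$ and $\gamma(\omega)=\langle e^{-\omega X}\rangle-1$ satisfy the Rodgers–Bray equation [2,6,8]

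$$\rho(\omega)=e^{-w\omega+\mu\gamma(\omega)},\qquad \gamma(\omega)=-\sqrt\omega\int_0^\infty\frac{d\omega'}{\sqrt{\omega'}}\,J_1(2\sqrt{\omega\omega'})\,\rho(\omega').\tag{7}$$

To find the higher orders, we sum over the pendant trees in (1). Newton's formula gives

$$\Pi_v=\sum_{M\subset V(H)}c_{|M|},\qquad c_j=\sum_i(-1)^{j-i}\binom ji\Pi_i ,$$

with $c_0=1$ and $c_1=0$. Call the vertices of $M$ marked. Trees $H$ with $|M|\le1$ contribute only to $\nu_0$.

In every other case, repeated deletion of unmarked leaves ends in a subgraph $\Gamma$ with the same $g$, and $H$ is $\Gamma$ with trees attached. A given $\Gamma$ results exactly when $M\subset V(\Gamma)$ and $M$ contains all $h$ leaves of $\Gamma$. By inclusion–exclusion, the sum of $c_{|M|}$ over these $M$ is

$$\nabla^h\Pi_v=\sum_j(-1)^j\binom hj\Pi_{v-j},$$

where $v$ now refers to $\Gamma$. We define the weight

$$a_k(\Gamma)=\text{the coefficient of }\varepsilon^k\text{ in }\varepsilon^g\,\nabla^h\Pi_v(\varepsilon).\tag{8}$$

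Attach an independent Poisson tree to each vertex of $\Gamma$. Let $W_\Gamma(\lambda^j)$ be the expected number of closed walks of length $j$ in the resulting graph that use every edge of $\Gamma$. The factorial moments of the Poisson distribution give

$$W_\Gamma(f)=\sum_{r\ge0}\frac{\mu^r}{r!}\sum_{\Phi}t_{\Gamma\cup\Phi}(f),$$

where $\Phi$ runs over the forests rooted in $V(\Gamma)$ with $r$ additional labelled vertices. These are exactly the factors with which the attached trees enter (1). Hence, for polynomials and $k\ge1$,

$$\nu_k(f)=\sum_\Gamma\frac{a_k(\Gamma)\,\mu^m}{|\mathrm{Aut}\,\Gamma|}\,W_\Gamma(f).\tag{9}$$

The coefficient of $\varepsilon^j$ in $\Pi_v$ is a polynomial of degree $2j$ in $v$. So $a_k(\Gamma)$ grows polynomially in $v$ and vanishes unless $g+h/2\le k$. For such graphs the degrees $d_i$ satisfy

$$\sum_{d_i\ge3}(d_i-2)=2g-2+h\le2k-2.$$

All degrees are thus at most $2k$, and the graphs are subdivisions of finitely many multigraphs. In particular, the number of contributing graphs with $m$ edges grows polynomially in $m$.

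There are $v(v+r)^{r-1}\le r!\,e^{v+r}$ forests $\Phi$. Counting walks as in (2), we get $W_\Gamma(\lambda^j)\le(Cj)^{j/2}$, and $W_\Gamma(\lambda^j)=0$ for $j<m$. The double sum over $\Gamma$ and the Taylor series of $f_s$ therefore converges absolutely. So (9) holds for $f=f_s$ and every $s$.

We now evaluate the diagrams by the cavity method. Truncate the attached trees at depth $d$ and let $A_0$ be their adjacency matrix. For $F\subset E(\Gamma)$, let $A_F$ be the adjacency matrix of the edge set $F$. Inclusion–exclusion and dominated convergence of the Taylor series give

$$W_\Gamma(f_s)=\lim_{d\to\infty}\Big\langle\sum_F(-1)^{m-|F|}\operatorname{Tr}e^{-is(A_0+A_F)}\Big\rangle.\tag{10}$$

For any matrix $V$, Duhamel's formula bounds the trace norm of $e^{-is(A_0+V)}-e^{-isA_0}$ by $|s|\,\|V\|_1e^{|s|\|V\|_{\rm op}}$. The exponential factor can be dropped if $V$ is Hermitian. Thus the sum in (10) is at most $2^{m+1}m|s|$ in modulus, uniformly in $d$, and we may integrate it against $-e^{-ws}ds/s$.

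This integration turns the traces into logarithms of determinants. Eliminating the trees by a Schur complement replaces $w$ at each vertex of $\Gamma$ by a cavity field. The determinant of the eliminated block does not depend on $F$ and cancels. Switching on $A_F$ changes a logarithm by at most $2m/\eta$, so we may let $d\to\infty$ and obtain

$$W_\Gamma(w):=-\int_0^\infty e^{-ws}\,W_\Gamma(f_s)\frac{ds}s=\sum_F(-1)^{m-|F|}\big\langle\log\det(\mathbf Y+iA_F)\big\rangle.\tag{11}$$

Here $\mathbf Y$ is diagonal, with independent copies of $Y$ as its entries. The right side is the cavity amplitude of $\Gamma$.

To sum these amplitudes we need a better bound. Give the edges of $\Gamma$ complex weights. The alternating sum in (10) is the integral over $[0,1]^m$ of the mixed derivative with respect to all the weights. Cauchy's estimate with radius $r$ and the Duhamel bound yield

$$|W_\Gamma(f_s)|\le2m(1+r)\,|s|\;r^{-m}\,e^{2k(1+r)|s|}.$$

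If $\eta>2k(1+\mu)$, we can choose $r>\mu$ with $2k(1+r)<\eta$. The sum (9) then commutes with the integral (6).

Let us compare this with the replica method. For $Z=\det(w+iA)^{-1/2}$ and integer $n\ge1$,

$$\langle Z^n\rangle=\int\prod_i\frac{d^n\phi_i}{\pi^{n/2}}\,e^{-w\phi_i^2}\prod_{i<j}\Big(1+\frac\mu NU(\phi_i,\phi_j)\Big),\qquad U(\phi,\phi')=e^{-2i\phi\cdot\phi'}-1.$$

When the product is expanded, each connected component contributes a factor of order $n$. The term linear in $n$ is therefore a sum over connected graphs with the coefficients of (1). Summing the pendant trees gives the weights (8) and replaces $e^{-w\phi^2}$ by the saddle point $\rho(\phi^2)$. The replica amplitude of $\Gamma$ is thus $-2\partial_nI_\Gamma(n)$ at $n=0$, where

$$I_\Gamma(n)=\int\prod_{i\in V(\Gamma)}\frac{d^n\phi_i}{\pi^{n/2}}\,\rho(\phi_i^2)\prod_{ij\in E(\Gamma)}U(\phi_i,\phi_j).$$

This is the usual formal prescription, and we use it only to define the replica amplitude. Since $\rho(\phi^2)=\langle e^{-Y\phi^2}\rangle$, the integral is an average of Gaussian integrals:

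$$I_\Gamma(n)=\sum_F(-1)^{m-|F|}\big\langle\det(\mathbf Y+iA_F)^{-n/2}\big\rangle.\tag{12}$$

The right side is entire in $n$, because $\operatorname{Re}Y\ge\eta$ and $Y$ has all moments. It supplies the continuation to $n=0$, as in [4]. Differentiating (12) gives (11), and we have proved the following.

**Theorem 2.** *For every $\Gamma$ and every $\eta>0$, the replica amplitude equals the cavity amplitude $W_\Gamma(w)$. For every $k\ge1$, the true coefficient in (6) is*

$$F_k(w)=\sum_{\Gamma:\;g+h/2\le k}\frac{a_k(\Gamma)\,\mu^m}{|\mathrm{Aut}\,\Gamma|}\,W_\Gamma(w).\tag{13}$$

*The series converges absolutely for $\eta>2k(1+\mu)$. For all $\eta>0$, the function $F_k$ is its analytic continuation, and is obtained by performing the sum under the integral in (11).*

For $k=1$, only the cycles $\mathcal C_L$ and the paths $\mathcal P_L$ with $L$ vertices contribute:

$$F_1=\sum_{L\ge3}\frac{\mu^L}{2L}W_{\mathcal C_L}-\frac12\sum_{L\ge2}\mu^{L-1}W_{\mathcal P_L}.\tag{14}$$

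After regrouping, this is Eq. (25) of [11], with the Ising free energy replaced by $\log\det$.

As a check, (9) gives $\nu_1(\lambda^4)=\mu^4-6\mu^2-\mu$. This agrees with the direct count $Q_{\lambda^4}=\mu\Pi_2+2\mu^2\Pi_3+\mu^4\varepsilon\Pi_4$.

## IV. Gaussian fluctuations

We now sum (14). Put $\sigma=e^{(-w\omega+\mu\gamma)/2}$, so that $\sigma^2=\rho$ and $|\sigma|\le e^{-\eta\omega/2}$. On $L^2(0,\infty)$ we define the kernels

$$T_\ell(\omega,\omega')=(-i)^\ell\,\sigma(\omega)\,J_{\ell-1}(2\sqrt{\omega\omega'})\,\sigma(\omega'),\qquad\ell\ge1,$$

$$K(\omega,\omega')=\sigma(\omega)\,\frac{J_0(2\sqrt{\omega\omega'})-1}{\sqrt{\omega\omega'}}\,\sigma(\omega'),$$

and the vector $\chi=\sigma\gamma/\sqrt\omega$. The kernels are Hilbert–Schmidt, with $\|T_\ell\|_2\le1/\eta$. The vector is square integrable, since $|\gamma|\le\omega/\eta$. All depend analytically on $w$. We write $(f_1,f_2)=\int f_1f_2$, without conjugation.

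Similar Bessel kernels occur in Mayer's transfer operator for continued fractions [17], and (18) below is the analogue of his trace formula.

### Cycles

Fix $L\ge3$, the fields $Y_1,\dots,Y_L$, and $t\in[0,1]$. Consider the recursion

$$x_j=\frac1{Y_j+x_{j-1}}\quad(1\le j\le L),\qquad x_0=t\,x_L.$$

The composite map $\Psi:x_0\mapsto x_L$ sends the closed right half-plane into a compact subset of its interior. There is therefore a unique solution with $\operatorname{Re}x_j>0$ for $j\ge1$, and it is smooth in $t$. Put

$$u(t)=\prod_{j=1}^Lx_j,\qquad\xi=(-i)^L\sqrt t\,u.$$

Then $\Psi'=(-1)^Lu^2$ and $t\Psi'=\xi^2$. Multiplying the inequalities $|x_j|^2\le\operatorname{Re}x_j/(\eta+\operatorname{Re}x_{j-1})$, and using $|x_j|\le1/\eta$, gives

$$|\xi|^2\le\prod_{j=0}^{L-1}\frac{\operatorname{Re}x_j}{\eta+\operatorname{Re}x_j}\le(1+\eta^2)^{-L}.\tag{15}$$

Let $A_{t,\theta}$ be the Hermitian adjacency matrix of the cycle in which the edge $(L,1)$ has weight $\sqrt t\,e^{i\theta}$. The two permutations that go around the cycle contribute $-2(-i)^L\sqrt t\cos\theta$ to $\det(\mathbf Y+iA_{t,\theta})$.

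The remaining terms form the trace of the product of the transfer matrices $\left(\begin{smallmatrix}Y_j&t_j\\1&0\end{smallmatrix}\right)$, with $t_1=t$ and $t_j=1$ otherwise. This product has determinant $(-1)^Lt$ and eigenvector $(1,x_L)$ with eigenvalue $1/u$. Therefore

$$\det(\mathbf Y+iA_{t,\theta})=u^{-1}(1-\xi e^{i\theta})(1-\xi e^{-i\theta}).\tag{16}$$

Write the reciprocal of (16) as a Gaussian integral over complex variables $\sqrt{\omega_j}\,e^{i\alpha_j}$. Expand each edge factor using $e^{-iy\cos\alpha}=\sum_p(-i)^{|p|}J_{|p|}(y)e^{ip\alpha}$. Integration over the angles forces the same $p$ on all edges. Comparing Fourier coefficients in $\theta$ gives, for $p\ge0$,

$$\int\prod_jd\omega_j\,e^{-Y_j\omega_j}\;J_p(2\sqrt{t\omega_L\omega_1})\prod_{j<L}J_p(2\sqrt{\omega_j\omega_{j+1}})=\frac{t^{p/2}u^{p+1}}{1-\xi^2}.\tag{17}$$

Averaging over the $Y_j$ at $t=1$ yields

$$\operatorname{Tr}T_\ell^L=\Big\langle\frac{\xi^\ell}{1-\xi^2}\Big\rangle.\tag{18}$$

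Next, use $(J_0(2y)-1)/y=-\int_0^1J_1(2\sqrt t\,y)\,t^{-1/2}dt$ and (17) with $p=1$. Differentiating $x_L=\Psi(tx_L)$ shows that $\partial_t\log x_L=\Psi'/(1-t\Psi')$. Hence

$$\operatorname{Tr}(T_2^{L-1}K)=\int_0^1\Big\langle\frac{(-1)^Lu^2}{1-\xi^2}\Big\rangle dt=\big\langle\log x_L(1)-\log x_L(0)\big\rangle.\tag{19}$$

In (11), a proper subset of the edges of the cycle splits it into arcs. The contribution of a given arc cancels unless the arc has $L$ or $L-1$ vertices. If $p_L$ is the average $\log\det$ of an open chain with $L$ vertices, then

$$W_{\mathcal C_L}=\langle\log\det(\mathbf Y+iA_{1,0})\rangle-L(p_L-p_{L-1}).$$

Here $p_L-p_{L-1}=-\langle\log x_L(0)\rangle$. By (16) and cyclic symmetry, the first term equals $-L\langle\log x_L(1)\rangle+2\langle\log(1-\xi)\rangle$. The branches agree by continuity from large positive $Y_j$.

From (18), $\langle\xi^\ell\rangle=\operatorname{Tr}T_\ell^L-\operatorname{Tr}T_{\ell+2}^L$. Together with (19), this gives

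$$W_{\mathcal C_L}=-L\operatorname{Tr}(T_2^{L-1}K)-2\sum_{\ell\ge1}b_\ell\operatorname{Tr}T_\ell^L,\tag{20}$$

where

$$b_1=1,\qquad b_2=\frac12,\qquad b_\ell=\frac1\ell-\frac1{\ell-2}\quad(\ell\ge3).$$

### Paths

For a single edge, Frullani's integral gives

$$W_{\mathcal P_2}=\langle\log(Y+X')-\log Y\rangle=-\int_0^\infty\rho\gamma\,\frac{d\omega}\omega,$$

where $X'$ is an independent copy of $X$.

For a path with $L\ge1$ interior vertices, the terms of (11) that omit an interior edge cancel. The two end edges, when present, add independent fields $X$ and $X'$ to $Y_1$ and $Y_L$.

Let $u(y,y')$ be the reciprocal determinant of the interior chain with $y$ and $y'$ added to these two entries. The mixed derivative of its $\log\det$ is $(-1)^Lu(y,y')^2$, so

$$W_{\mathcal P_{L+2}}=(-1)^L\Big\langle\int_0^Xdy\int_0^{X'}dy'\;u(y,y')^2\Big\rangle.$$

Iterating the identity $\int_0^\infty J_1(2\sqrt{\omega\omega'})\sqrt{\omega'}e^{-y\omega'}d\omega'=\sqrt\omega\,y^{-2}e^{-\omega/y}$ shows that

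$$u(y,y')^2=\int\prod_jd\omega_j\,e^{-Y_j\omega_j}\sqrt{\omega_1\omega_L}\;e^{-y\omega_1-y'\omega_L}\prod_{j<L}J_1(2\sqrt{\omega_j\omega_{j+1}}).$$

Since $\big\langle\int_0^X\sqrt\omega\,e^{-y\omega}dy\big\rangle=-\gamma/\sqrt\omega$, we conclude that

$$W_{\mathcal P_{L+2}}=-(\chi,T_2^{L-1}\chi).\tag{21}$$

### Summation

We use the regularized determinant $\det_3(1-T)$ [18]. It is analytic in the Hilbert–Schmidt operator $T$ and vanishes exactly when $1-T$ is not invertible. For $\|T\|_2<1$ its logarithm is $-\sum_{L\ge3}\operatorname{Tr}T^L/L$.

For $\eta>2(1+\mu)$, inserting (20) and (21) in (14) gives

$$\boxed{\begin{aligned}F_1(w)={}&\sum_{\ell\ge1}b_\ell\log{\det}_3(1-\mu T_\ell)-\frac{\mu^3}2\operatorname{Tr}\big[T_2^2(1-\mu T_2)^{-1}K\big]\\&+\frac{\mu^2}2\big(\chi,(1-\mu T_2)^{-1}\chi\big)+\frac\mu2\int_0^\infty\rho(\omega)\gamma(\omega)\frac{d\omega}\omega.\end{aligned}}\tag{22}$$

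The rearrangement is justified by $\mu\|T_1\|_2<1$ and by the bound (23) below, which also extends the formula to all $\eta>0$.

Consider first $\ell\ge2$. On the Poisson tree, the resolvent element between the root and a vertex at distance $L-1$ is $(-i)^{L-1}u(0)$, where the fields $Y_j$ come from the side branches. Removing one marked child from a Poisson family leaves a Poisson family. The expected sum of the squared moduli over this generation is therefore $\mu^{L-1}\langle|u(0)|^2\rangle$. The resolvent has norm at most $1/\eta$, so

$$\sum_L\mu^{L-1}\langle|u(0)|^2\rangle\le\eta^{-2}.$$

Moreover, $u(1)/u(0)=Y'/(Y'+x_0)$, where $1/Y'$ is the $(1,1)$ element of the inverse of the open chain. As $\operatorname{Re}Y'\ge\eta$ and $|x_0|\le1/\eta$, this ratio has modulus at most $1+\eta^{-2}$. With $\kappa=(1+\eta^2)^{-3/2}$, equations (15) and (18) now give

$$\sum_{L\ge3}\mu^L|\operatorname{Tr}T_\ell^L|\le\frac{\mu(1+\eta^{-2})^2}{\eta^2(1-\kappa^2)}\,\kappa^{\ell-2}\qquad(\ell\ge2).\tag{23}$$

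Consequently $\det_3(1-\zeta\mu T_\ell)$ is the exponential of a convergent series for $|\zeta|\le1$, and $\mu T_\ell$ has spectral radius less than 1. The bound is locally uniform in $w$. By Vitali's theorem, the sum over $\ell\ge2$ in (22) is analytic for $\eta>0$. The last three terms are analytic there too.

The sector $\ell=1$ is settled by Theorem 1. Let $E(w)$ be the sum of all the other terms on the right of (22). The identity

$${\det}_3(1-\mu T_1)=\exp\big(F_1(w)-E(w)\big)$$

holds for large $\eta$, and both sides are analytic for $\eta>0$. It therefore holds throughout the half-plane, and the determinant never vanishes.

**Theorem 3.** *For every $\mu>0$ and $\eta>0$, all the operators $1-\mu T_\ell$, $\ell\ge1$, are invertible. The first correction $F_1(w)$ is given by (22), with the logarithms continued from large positive $w$.*

The determinants in (22) are those of the Gaussian integral around the replica saddle point. For $n$ replicas, the kernel $\sigma U\sigma$ acts on angular momentum $\ell\ge1$ as $T_\ell$, with the Bessel index shifted by $n/2$. The multiplicity is $\binom{n+\ell-1}\ell-\binom{n+\ell-3}{\ell-2}$, whose derivative at $n=0$ is $b_\ell$. Also, $\mu T_2$ is the linearization of (7) in the variable $\sigma\,\delta\gamma/\sqrt\omega$. The solution on which the variational scheme of [6] rests is therefore nondegenerate.

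The resummation cannot be avoided. For real $w>0$, all $x_j$ are positive and $\langle Y_j+x_{j-1}\rangle\le w+(\mu+1)/w$. Jensen's inequality gives

$$\langle u(1)\rangle\ge\big(w+(\mu+1)/w\big)^{-L}.$$

By (20) and (23), the $L$th cycle term of (14) equals $-(-i\mu)^L\langle u(1)\rangle/L$ up to summable terms. For $\mu=5$ and $2<w<3$ it grows exponentially. The cavity series then diverges, while (22) remains exact.

Formula (22) also gives the asymmetry noticed in [6]. Reflecting the spectrum amounts to replacing $F_1(w)$ by $\overline{F_1(\bar w)}$, which changes $T_\ell$ into $(-1)^\ell T_\ell$. The limit $\nu_0$ is symmetric, so

$$\Big\langle\log\det(w+iA)-\log\det(w-iA)\Big\rangle=\sum_{\ell\ \mathrm{odd}}b_\ell\log\frac{\det_3(1-\mu T_\ell)}{\det_3(1+\mu T_\ell)}+O(N^{-1}).$$

## V. Covariance matrices

Let $a,b$ be fixed positive integers. Let $M$ be a $bN\times aN$ matrix with independent Bernoulli($\mu/N$) entries, and let $A$ be the adjacency matrix of the corresponding bipartite graph. Then

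$$\det(w+iA)=w^{(b-a)N}\det(w^2+M^TM).$$

As $w$ ranges over the right half-plane, $-w^2$ covers the complement of $[0,\infty)$. It is therefore enough to expand $N^{-1}\langle\operatorname{Tr}f(A)\rangle$.

The graphs in (1) are now two-coloured, with $v_a$ and $v_b$ vertices of each colour, and automorphisms preserve colours. The term $f(0)$ becomes $(a+b)f(0)$, and $\Pi_v(\varepsilon)$ becomes

$$a^{v_a}b^{v_b}\,\Pi_{v_a}(\varepsilon/a)\,\Pi_{v_b}(\varepsilon/b).$$

The degree of $Q_f$ is still at most that of $f$. The bound (2) holds with a larger $B$, by counting subgraphs of the complete graph on $(a+b)N$ vertices. These are the only properties used in Sec. II, so Theorem 1 holds with constants depending also on $a$ and $b$.

In Sec. III we apply Newton's formula to each colour separately. If $\Gamma$ has $h_a$ and $h_b$ leaves of the two colours, its weight is the coefficient of $\varepsilon^k$ in

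$$a^{v_a}b^{v_b}\,\varepsilon^g\;\nabla^{h_a}\Pi_{v_a}(\varepsilon/a)\;\nabla^{h_b}\Pi_{v_b}(\varepsilon/b).$$

The attached trees alternate between Poisson($b\mu$) and Poisson($a\mu$) offspring, and the law of $Y$ depends on the colour. The rest of the proof is unchanged, so Theorem 2 holds with the convergence threshold $2k(1+\mu\max(a,b))$.

At first order, paths whose ends have different colours drop out, and

$$F_1=\sum_{j\ge2}\frac{(ab\mu^2)^j}{2j}W_{\mathcal C_{2j}}-\frac12\sum_{j\ge1}(ab\mu^2)^j\Big(W^{(a)}_{\mathcal P_{2j+1}}+W^{(b)}_{\mathcal P_{2j+1}}\Big).$$

The superscript gives the colour of the two ends.

## VI. Conclusions

The equivalence of the replica and cavity methods, shown in [6] for $N=\infty$, holds at every order in $1/N$. Their common answer is the true asymptotic expansion, for every mean degree and every non-real energy. All its coefficients are determined by the solution of the Rodgers–Bray equation. At first order, the determinants of the replica method sum the cavity series even where that series diverges.

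Several questions remain open. Our estimates do not reach the real axis, and we do not expect the scale $N^{-1/8}$ to be optimal. We make no claim that the series in $1/N$ converges. For $k\ge2$ we have the convergent representation given by (6) and (9), but no closed form like (22). Finally, the argument uses independent edges, so graphs with prescribed degrees need a different count in (1).
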